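\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\def\ni{\noindent}
\def\bB{\mathbf{B}}\def\bE{\mathbf{E}}\def\bG{\mathbf{G}}\def\bK{\mathbf{K}}
\def\bL{\mathbf{L}}\def\bM{\mathbf{M}}\def\bP{\mathbf{P}}\def\bQ{\mathbf{Q}}
\def\bR{\mathbf{R}}\def\bS{\mathbf{S}}\def\bT{\mathbf{T}}\def\bU{\mathbf{U}}
\def\bV{\mathbf{V}}\def\bZ{\mathbf{Z}}
\def\sB{\mathscr{B}}\def\sG{\mathscr{G}}\def\sN{\mathscr{N}}
\def\sP{\mathscr{P}}\def\sR{\mathscr{R}}
\def\ok{\overline{k}}
\def\head#1{\vskip6mm\centerline{\bf #1}\nopagebreak\vskip3mm}

\begin{document}

\centerline{\bf Weakly-split spherical Tits systems by a dimension count}
\vskip6mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\it Abstract.} Let $\bG$ be a quasi-reductive group over an infinite field $k$. We give a short proof of Prasad's theorem that a weakly-split spherical Tits system in $\bG(k)$ comes from a pseudo-parabolic $k$-subgroup, and is standard under natural further conditions. The proof treats all ranks at once. It also shows that the infinite-index hypothesis of that theorem can be dropped.

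\head{1. Introduction}

\ni{\bf 1.1.} Let $k$ be an infinite field with algebraic closure $\ok$, and let $\bG$ be a smooth connected affine $k$-group. We write $\sR_{u,k}(\bG)$ for its largest smooth connected unipotent normal $k$-subgroup, and $\sR_{us,k}(\bG)$ for the largest such subgroup that is $k$-split. Throughout the paper $\bG$ is {\it quasi-reductive}, which means that $\sR_{us,k}(\bG)=1$. Connected reductive groups and pseudo-reductive groups are examples.
\vskip2mm

\ni{\bf 1.2. Standard Tits systems.} Put $G=\bG(k)$. Let $G^+$ be the normal subgroup of $G$ generated by the groups $\sR_{us,k}(\bP)(k)$, where $\bP$ runs over the pseudo-parabolic $k$-subgroups of $\bG$. (For reductive $\bG$, these are the parabolic $k$-subgroups.) We fix a group $\sG$ with $G^+\subseteq\sG\subseteq G$, such that the Zariski-closures of $\sG$ and $G$ have the same identity component. For example, $\sG$ may be $G$.

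A maximal $k$-split torus $\bS$ and a minimal pseudo-parabolic $k$-subgroup $\bP_0\supseteq\bS$ determine two subgroups
$$\sB=\bP_0(k)\cap\sG,\qquad \sN=N_{\bG}(\bS)(k)\cap\sG .$$
They form a Tits system in $\sG$ ([5], \S C.2). The Tits systems obtained in this way are called {\it standard}.
\vskip2mm

\ni{\bf 1.3.} Let $(B,N)$ be any Tits system in $\sG$, and put $H=B\cap N$. The system is {\it spherical} if $N/H$ is finite, and {\it saturated} if $H=\bigcap_{n\in N}nBn^{-1}$. It is {\it weakly-split} if $B=HU$ for some nilpotent normal subgroup $U$ of $B$. It is {\it split} if it is saturated and $U$ can be chosen with $B=H\ltimes U$. Standard Tits systems are spherical and split, hence saturated.

We will prove the following forms of the two theorems of Prasad [6]. In both, $(B,N)$ is a weakly-split spherical Tits system in $\sG$.
\vskip2mm

\ni{\bf Theorem A.} {\em If every $k$-split torus of $\bG$ is central, then $B=\sG$.}
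\vskip2mm

\ni{\bf Theorem B.} {\em $(1)$ We have $B=\bP(k)\cap\sG$ for some pseudo-parabolic $k$-subgroup $\bP$ of $\bG$.

$(2)$ Suppose that $(B,N)$ is saturated. Suppose also that, for every $k$-isotropic minimal perfect smooth connected normal $k$-subgroup $\bL$ of $\bG$, no non-central normal subgroup of $\bL(k)$ lies in $B$. Then $(B,N)$ is standard, and hence split.}
\vskip2mm

\ni{\it Remark 1.} In [6], Theorem B has the additional hypothesis that $B$ is of infinite index in $B\cup BsB$ for each distinguished generator $s$ of $N/H$. Theorem A is proved there for $\bG$ reductive or perfect, while for general pseudo-reductive $\bG$ the conclusion is that $B$ has finite index.
\vskip2mm

Theorem A was conjectured for split Tits systems in reductive groups by Caprace and Marquis [4], and special cases are treated in [4] and [2]. The proof of Theorem B in [6] first produces a split unipotent normal subgroup in the identity component of the Zariski-closure of $B$, using results of Brundan and Liebeck on double cosets of centralizers. It then invokes Theorem C.3.8 of [5] to place $B$ in a proper pseudo-parabolic subgroup. The argument is completed by a separate treatment of rank one, which involves a case analysis of Weyl groups, and an induction on the rank.

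None of these steps is needed here. Since $\sG$ is a finite union of sets $UnB$, a comparison of dimensions shows that the closure of $B$ in the geometric reductive quotient of $\bG$ is already parabolic. The normalizer condition for nilpotent groups recovers $B$ from this closure. The rest is done with one-parameter subgroups.

Several ingredients have predecessors. The passage to the geometric reductive quotient, the use of the subgroup generated by tori, and the use of a dense double coset follow [6]. Abramenko and Zaremsky ([2], \S4) counted dimensions and roots to show that a connected nilpotent subgroup of a non-commutative reductive group has no dense double coset; Proposition 2 extends that kind of count. Proposition 1 builds on their observation ([2], \S2) that $U$ cannot be normal in the whole group unless the Tits system is trivial. Caprace and Marquis ([4], \S3) proved, for compact groups and by way of the Moufang property, that maximal parabolic subgroups of a split Tits system are closed because they are normalizers of closures of nilpotent groups. We use Proposition 1 in the same manner.

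In \S2 we list the structure theory that is used, and in \S3 we prove three propositions. Theorems A and B(1) are proved in \S4, and Theorem B(2) in \S5.

\head{2. Preliminaries}

Over $\ok$ we identify smooth groups with their groups of points, and we write $\sR_u$ for the unipotent radical. The basic theory of linear algebraic groups is used as in [3].
\vskip2mm

\ni{\bf 2.1.} Put $\bR=\sR_{u,k}(\bG)$. As $\bG$ is quasi-reductive, $\bR$ commutes with every $k$-torus of $\bG$ ([5], B.3.5 and B.4.4). The subgroup $\bG_t$ generated by the $k$-tori is normal, $\bG/\bG_t$ is unipotent, and $\bG_t(k)$ is Zariski-dense in $\bG_t$ ([5], A.2.11).

Let $\pi:\bG_{\ok}\to\bG':=\bG_{\ok}/\sR_u(\bG_{\ok})$ be the quotient map. The group $\bG'$ is reductive, and $\pi$ maps each torus isomorphically onto its image. The Zariski-closure of $\sG$ contains $\bG_t$. Moreover $\bG_t$ maps onto $\bG'$, because a connected reductive group has no nontrivial unipotent quotient. Hence {\it $\pi(\sG)$ is Zariski-dense in $\bG'$.}
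\vskip2mm

\ni{\bf 2.2.} Let $\lambda$ be a one-parameter subgroup of a smooth connected affine group $\bL$. As in [5], \S2.1, $P_{\bL}(\lambda)$ consists of the $x$ for which $\lambda(t)x\lambda(t)^{-1}$ has a limit as $t\to0$, and $U_{\bL}(\lambda)$ consists of those for which this limit is $1$. We write $Z_{\bL}(\lambda)$ for the centralizer of $\lambda$.

The pseudo-parabolic $k$-subgroups of $\bG$ are by definition the groups $P_{\bG}(\lambda)\bR$ with $\lambda$ defined over $k$. By 2.1, $P_{\bG}(\lambda)\bR=P_{\bG}(\lambda)$.

In $\bG'$, the parabolic subgroups containing a given maximal torus are the groups $P_{\bG'}(\mu)$, with $\mu$ a one-parameter subgroup of that torus. The roots of $P_{\bG'}(\mu)$ are the roots $\alpha$ with $\langle\alpha,\mu\rangle\geqslant0$, and its unipotent radical is $U_{\bG'}(\mu)$.
\vskip2mm

\ni{\bf 2.3.} Let $\bS$ and $\sN$ be as in 1.2, and let $\lambda$ be a one-parameter subgroup of $\bS$. We need the following parts of the relative structure theory in [5], \S C.2.
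\vskip1mm

(a) The nonzero weights of $\bS$ on ${\rm Lie}(\bG)$ form a root system $\Phi$, and $\sN$ maps onto its Weyl group $W$. The root groups $\bU_a$, $a\in\Phi$, satisfy $\bU_a(k)\subseteq G^+$, and $n\bU_an^{-1}=\bU_{wa}$ if $n\in\sN$ represents $w$. If $\langle a,\lambda\rangle=0$, then $\bU_a\subseteq Z_{\bG}(\lambda)$. If $\langle a,\lambda\rangle<0$, then $\bU_a(k)\not\subseteq P_{\bG}(\lambda)(k)$.
\vskip1mm

(b) The group $P_{\bG}(\lambda)$ contains a minimal pseudo-parabolic $k$-subgroup containing $\bS$. It is itself minimal if $\langle a,\lambda\rangle\ne0$ for all $a\in\Phi$.
\vskip1mm

(c) Each irreducible component $\Psi$ of $\Phi$ is the set of nonzero weights of $\bS$ on the Lie algebra of a $k$-isotropic minimal perfect smooth connected normal $k$-subgroup $\bG_\Psi$ of $\bG$. The normal subgroup $G^+\cap\bG_\Psi(k)$ of $\bG_\Psi(k)$ is not central.
\vskip2mm

\ni{\bf 2.4.} Let $(B,N)$ be a Tits system in a group $\Gamma$. Then $\Gamma$ is the disjoint union of the double cosets $BwB$, $w\in N/H$, and $B$ is its own normalizer. The simplices of the associated building are the cosets of the subgroups containing $B$, so the building depends only on $B$. The set $NB/B$ is the set of chambers of an apartment. The $\Gamma$-translates of this apartment form a system of apartments, and $B$ is transitive on those which contain the chamber $B$. For these facts see [1], \S6.2. A spherical building has only one system of apartments ([1], Theorem 4.70).

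\head{3. Three basic propositions}

\ni{\bf Proposition 1.} {\em Let $(B,N)$ be a Tits system in a group $\Gamma$, and put $H=B\cap N$. Let $V$ be a nilpotent subgroup of $\Gamma$ that is normalized by $B$ and satisfies $B=H(B\cap V)$. Then the normalizer of $V$ in $\Gamma$ is $B$.}
\vskip2mm

\ni{\it Proof.} Put $V_0=B\cap V$. The normalizer of $V_0$ contains $B$, so it is a union of double cosets $BnB$ with $n\in N$. Each such $n$ normalizes $HV_0=B$, and so lies in $B$. Thus the normalizer of $V_0$ in $\Gamma$ is $B$. In particular, $V_0$ is its own normalizer in the nilpotent group $V$. This forces $V_0=V$.\hfill$\square$
\vskip3mm

\ni{\bf Proposition 2.} {\em Let $\bL$ be a connected reductive $\ok$-group with center $\bZ$. Let $\bQ$ be a closed connected subgroup of $\bL$, and $\bV$ a closed connected nilpotent normal subgroup of $\bQ$. If some double coset $\bV g\bQ$ is dense in $\bL$, then $\bQ$ is parabolic and $\bV\subseteq\bZ\,\sR_u(\bQ)$.}
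\vskip2mm

\ni{\it Proof.} Write $\bV=\bT\times\bV_u$, with $\bT$ a torus and $\bV_u$ unipotent ([3], 10.6). Both factors are normal in $\bQ$. Hence $\bV_u\subseteq\sR_u(\bQ)$, and by the rigidity of tori $\bQ$ lies in the connected reductive group $\bM=Z_{\bL}(\bT)$. Put $d=\dim\bT-\dim(\bT\cap\bZ)$. We claim that
\begin{equation}
\dim\bL\ \leqslant\ \dim\bQ+\dim\sR_u(\bQ)+d\ \leqslant\ \dim\bM+d\ \leqslant\ \dim\bL-d.
\end{equation}

The first inequality holds because $\bV$ has a dense orbit in $\bL/\bQ$, while $\bT\cap\bZ$ acts trivially on $\bL/\bQ$.

For the second, take a Borel subgroup of $\bQ$. Let $r$ be the dimension of its maximal tori, and $u$ that of its unipotent radical. The reductive group $\bQ/\sR_u(\bQ)$ has dimension $r+2(u-\dim\sR_u(\bQ))$, so
$$\dim\bQ+\dim\sR_u(\bQ)=r+2u.$$
Our Borel subgroup lies in a Borel subgroup of $\bM$. The corresponding numbers for the latter satisfy $r_1\geqslant r$, $u_1\geqslant u$ and $\dim\bM=r_1+2u_1$. This gives the second inequality, with equality only if the two Borel subgroups coincide.

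For the third, take a maximal torus of $\bL$ containing $\bT$. Then $\dim\bL-\dim\bM$ is the number of roots that are nontrivial on $\bT$. The common kernel of these roots in $\bT$ is $\bT\cap\bZ$, which has codimension $d$. So there are at least $d$ pairs $\pm\alpha$ of them.

It follows from (1) that $d=0$ and that equality holds throughout. Therefore $\bT\subseteq\bZ$, $\bM=\bL$, and $\bQ$ contains a Borel subgroup of $\bL$.\hfill$\square$
\vskip3mm

The next proposition has no content when $\bG$ is reductive.
\vskip2mm

\ni{\bf Proposition 3.} {\em A subgroup $V$ of $G$ is nilpotent if $\pi(V)$ is nilpotent.}
\vskip2mm

\ni{\it Proof.} Let $\bK$ be the Zariski-closure of $G\cap\ker\pi$ in $\bG$; it is a smooth $k$-subgroup. The commutator group $(\bG,\bK)$ is a smooth connected normal $k$-subgroup of $\bG$ ([3], 2.3). Over $\ok$ it lies in $\ker\pi$, so it is unipotent, and hence it is contained in $\bR$. Some term of the lower central series of $V$ lies in $\bK(k)$, so the next term lies in $\bR(k)$.

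By 2.1, $\bG$ acts on $\bR$ through the unipotent group $\bG/\bG_t$. The group $\bR\rtimes(\bG/\bG_t)$ is unipotent, hence nilpotent. So all sufficiently long commutators $(g_1,(g_2,\dots,(g_m,x)\dots))$, with $g_i\in G$ and $x\in\bR(k)$, are trivial. Thus the lower central series of $V$ terminates.\hfill$\square$

\head{4. Proof of Theorems A and B(1)}

From now on $(B,N)$ is a weakly-split spherical Tits system in $\sG$, with $B=HU$ as in 1.3. We write $\bZ$ for the center of $\bG'$.
\vskip2mm

\ni{\bf 4.1.} Let $\bQ$ and $\bV$ be the Zariski-closures of $\pi(B)$ and $\pi(U)$ in $\bG'$. Then $\bV$ is a nilpotent normal subgroup of $\bQ$. For $n\in N$ we have $BnB=UHnB=UnB$. As $N/H$ is finite, the dense set $\pi(\sG)$ is covered by finitely many double cosets $\bV^\circ g\bQ^\circ$. Since $\bG'$ is irreducible, one of them is dense. By Proposition 2, $\bQ^\circ$ is parabolic. Hence $\bQ$ is parabolic, in particular connected, and
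\begin{equation}
\bV^\circ\subseteq\bZ\,\sR_u(\bQ).
\end{equation}

The group $V=\sG\cap\pi^{-1}(\bV)$ contains $U$, and it is nilpotent by Proposition 3. It is normalized by $\sG\cap\pi^{-1}(\bQ)$, which contains $B$. Proposition 1 therefore gives
\begin{equation}
B=\sG\cap\pi^{-1}(\bQ).
\end{equation}

\ni{\bf 4.2.} We next find a one-parameter subgroup $\lambda$ of $\bG$, defined over $k$, with $\bQ=P_{\bG'}(\pi\lambda)$. Let $\bB$ be the identity component of the Zariski-closure of $B$ in $\bG$. It is a smooth connected $k$-group, and $\pi(\bB_{\ok})=\bQ$. Choose a maximal torus $\bT$ of $\bB$ defined over $k$ ([3], 18.2). Then $\pi$ maps $\bT_{\ok}$ isomorphically onto a maximal torus of $\bQ$ ([3], 11.14), which is also a maximal torus of $\bG'$.

Let $\Lambda$ be the set of one-parameter subgroups $\mu$ of $\bT_{\ok}$ with $P_{\bG'}(\pi\mu)=\bQ$. By 2.2, $\Lambda$ is nonempty, and it is defined by the conditions that $\langle\alpha,\pi\mu\rangle\geqslant0$ for the roots $\alpha$ of $\bQ$ and $\langle\alpha,\pi\mu\rangle<0$ for all other roots. So it is closed under addition. It is also stable under ${\rm Aut}(\ok/k)$, because $\bG'$, $\pi$ and $\bQ$ are defined over the perfect closure of $k$. The orbits of ${\rm Aut}(\ok/k)$ in $\Lambda$ are finite; let $\lambda\in\Lambda$ be the sum of one of them. Since $\bT$ splits over a separable extension of $k$, the invariant element $\lambda$ is defined over $k$.
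\vskip2mm

\ni{\bf 4.3.} Put $\bP=P_{\bG}(\lambda)$ and $\sP=\bP(k)\cap\sG$. Clearly $\pi(\sP)\subseteq P_{\bG'}(\pi\lambda)=\bQ$, so $\sP\subseteq B$ by (3). We will show that equality holds.

Choose a maximal $k$-split torus $\bS$ containing the image of $\lambda$. By 2.3(b) there is a standard Tits system $(\sB,\sN)$ attached to $\bS$ with $\sB\subseteq\sP$. By its Bruhat decomposition, it suffices to show that every $n\in B\cap\sN$ lies in $\sP$. For such an $n$,
$$\nu(t)=\lambda(t)\,n\,\lambda(t)^{-1}n^{-1}$$
is a one-parameter subgroup of $\bS$. Since $\pi(n)\in P_{\bG'}(\pi\lambda)$, the element $\pi(\nu(t))$ has a limit as $t\to0$. A one-parameter subgroup of a closed torus has such a limit only if it is trivial. Thus $\pi\nu$ is trivial, and so is $\nu$. Hence $n$ centralizes $\lambda$, and $n\in\sP$.

We conclude that $B=\bP(k)\cap\sG$, which is Theorem B(1). If every $k$-split torus of $\bG$ is central, then $\lambda$ is central and $\bP=\bG$. This is Theorem A.\hfill$\square$

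\head{5. Proof of Theorem B(2)}

We keep the notation of \S4, and put $\Phi_0=\{a\in\Phi\mid\langle a,\lambda\rangle=0\}$.
\vskip2mm

\ni{\bf 5.1.} Fix $g\in\sN$, and put $\bE=\bQ\cap\pi(g)\bQ\pi(g)^{-1}$. We claim that
\begin{equation}
Z_{\bG'}(\pi\lambda)\subseteq\bE .
\end{equation}
Write $g=bnb'$ with $b,b'\in B$ and $n\in N$. Then $B\cap gBg^{-1}$ contains $bHb^{-1}$, and $B=bHb^{-1}U$. So the closed subgroup $\bE\bV$ of $\bQ$ contains $\pi(B)$, and hence equals $\bQ$. As $\bQ$ is connected, $\bQ=\bE\bV^\circ$. Since $\bZ\subseteq\bE$, we obtain from (2) that $\bQ=\bE\,\sR_u(\bQ)$.

Now let $z\in Z_{\bG'}(\pi\lambda)$. Choose $u\in\sR_u(\bQ)=U_{\bG'}(\pi\lambda)$ with $zu\in\bE$. The group $\bE$ contains $\pi(\bS)$, because $g$ normalizes $\bS$. So the conjugates of $zu$ by $\pi(\lambda(t))$ lie in $\bE$. They tend to $z$ as $t\to0$, and $\bE$ is closed. This proves (4).
\vskip2mm

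\ni{\bf 5.2.} We now show that $\Phi_0$ is empty. Let $a\in\Phi_0$ and $w\in W$, and let $g\in\sN$ represent $w^{-1}$. The group $\bU_a(k)$ lies in $\sG$ and centralizes $\lambda$. By (4) and (3),
$$\bU_{wa}(k)=g^{-1}\bU_a(k)g\subseteq B\subseteq P_{\bG}(\lambda)(k).$$
Thus $\langle wa,\lambda\rangle\geqslant0$ by 2.3(a). The same applies to $-a$, so $\langle wa,\lambda\rangle=0$. Taking for $w$ the reflection in a root $c\notin\Phi_0$, we get $\langle a,c^\vee\rangle\langle c,\lambda\rangle=0$, so $a$ is orthogonal to $c$. Therefore $\Phi_0$ is a union of irreducible components of $\Phi$.

Suppose that $\Phi_0$ contains a component $\Psi$. Then $\lambda$ acts trivially on the Lie algebra of the group $\bG_\Psi$ of 2.3(c), and so it centralizes $\bG_\Psi$. Hence $B=\bP(k)\cap\sG$ contains $G^+\cap\bG_\Psi(k)$, which is a non-central normal subgroup of $\bG_\Psi(k)$. This is excluded by hypothesis. So $\Phi_0$ is empty. By 2.3(b), $\bP$ is a minimal pseudo-parabolic $k$-subgroup, and $(B,\sN)$ is a standard Tits system.
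\vskip2mm

\ni{\bf 5.3.} It remains to compare $N$ with $\sN$. By 2.4, the spherical Tits systems $(B,N)$ and $(B,\sN)$ have the same building and the same apartments, so $NB/B=b\sN B/B$ for some $b\in B$. Replacing $\bS$ by the maximal $k$-split torus $b\bS b^{-1}$ of $\bP$, we may assume that $NB/B=\sN B/B$.

The stabilizer of this set in $\sG$ is $N$. Indeed, let $g$ stabilize it. After multiplying $g$ by an element of $N$, we may assume that $g\in B$. By the Bruhat decomposition, distinct points of $NB/B$ lie in distinct $B$-orbits, so $g$ fixes each of them. Thus $g\in\bigcap_{n\in N}nBn^{-1}=H$, by saturation.

Since $(B,\sN)$ is also saturated, the same argument shows that the stabilizer is $\sN$. Hence $N=\sN$, and $(B,N)$ is standard.\hfill$\square$
\vskip3mm

\ni{\it Remark 2.} The argument of 4.1, with $\pi$ the identity map, applies to any Zariski-dense subgroup $\Gamma$ of a connected reductive group over an algebraically closed field. It shows that, for every weakly-split spherical Tits system $(B,N)$ in $\Gamma$, the group $B$ is the intersection of $\Gamma$ with a parabolic subgroup.

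\head{References}

\ni 1. P.\,Abramenko, K.\,S.\,Brown, {\it Buildings: Theory and Applications}, Graduate Texts in Mathematics 248, Springer, New York (2008).
\vskip1mm

\ni 2. P.\,Abramenko, M.\,C.\,B.\,Zaremsky, {\it Some reductive anisotropic groups that admit no non-trivial split spherical BN-pairs}, arXiv:1108.4913.
\vskip1mm

\ni 3. A.\,Borel, {\it Linear Algebraic Groups}, 2nd edition, Graduate Texts in Mathematics 126, Springer, New York (1991).
\vskip1mm

\ni 4. P.-E.\,Caprace, T.\,Marquis, {\it Can an anisotropic reductive group admit a Tits system?}, Pure Appl.\ Math.\ Q.\ {\bf 7} (2011), 539--557; arXiv:0908.2577.
\vskip1mm

\ni 5. B.\,Conrad, O.\,Gabber, G.\,Prasad, {\it Pseudo-reductive Groups}, 2nd edition, Cambridge University Press (2015).
\vskip1mm

\ni 6. G.\,Prasad, {\it Weakly-split spherical Tits systems in quasi-reductive groups}, Amer.\ J.\ Math.\ {\bf 136} (2014), 807--832; arXiv:1103.5970.

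\end{document}
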